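\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title[Sharp dimensional growth in extrapolation]{Sharp dimensional growth in noncommutative matrix-weighted extrapolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L52, 42B25; Secondary 46L53}
\keywords{Matrix weights, Rubio de Francia extrapolation, noncommutative maximal inequalities, dimension dependence}

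\begin{document}

\begin{abstract}
In this paper, we determine how the matrix-weighted extrapolation theorem of Hong and Yin depends on the size $d$ of the matrices. We show that a bound $\Phi([w]_{A_r})$ at one exponent $r$ implies the bound $8d^{\gamma}\Phi(C[w]_{A_p}^C)$ at any other exponent $p$. Here $C$ is independent of $d$, and $\gamma=\frac1{p+1}(1-\frac pr)$ for $p<r$, with the dual formula for $p>r$. We then prove that $\gamma$ is optimal for all $p\ne r$, even for a single operator. The main step is the construction of matrix-valued $A_1$ majorants whose $A_1$ constant does not depend on $d$.
\end{abstract}

\maketitle

\section{Introduction}

Extrapolation is one of the basic principles of weighted theory. A scalar weight $w$ on the line belongs to $A_p$, $1<p<\infty$, if
\[
 [w]_{A_p}=\sup_I\av{w}_I\av{w^{-p'/p}}_I^{p/p'}<\infty ,
\]
where $\av{\cdot}_I$ is the mean over a bounded interval $I$. Rubio de Francia \cite{RdF} proved that an operator bounded on $L_r(w)$ for all $w\in A_r$ is bounded on $L_p(w)$ for all $p$ and all $w\in A_p$. The reason is that every $f\ge0$ in $L_p(w)$ has a majorant $X$ of comparable norm which satisfies the $A_1$ condition
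\begin{equation}\label{eq:A1}
 \av{X}_I\le KX\quad\text{a.e. on $I$, for every bounded interval $I$.}
\end{equation}

For weights with values in $M_d(\C)$ acting on vectors, the $A_p$ classes go back to Treil and Volberg \cite{TV,Vol}, and extrapolation is due to Bownik and Cruz-Uribe \cite{BCU}. The size $d$ is a new parameter in this theory. Gillespie, Pott, Treil and Volberg \cite{GPTV} showed that it enters the weighted bound for the Hilbert transform, while Limani and Pott \cite{LP} showed that it does not enter the bound for sparse operators. Recently Hong and Yin \cite{HY} developed a different theory, in which the weight acts on both sides of a matrix-valued function. The present paper finds the sharp power of $d$ in their extrapolation theorem.

\subsection{The two-sided weighted spaces}
Let $\NN=L_\infty(\R)\bar\otimes M_d(\C)$, and let $\mathcal S_\NN^c$ consist of its compactly supported elements. A matrix weight is a locally integrable, a.e.\ positive definite function $w:\R\to M_d(\C)$. For $A\in M_d(\C)$ put
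\begin{align*}
 \rho_t(A)&=\|w(t)^{1/2p}Aw(t)^{1/2p}\|_{S_p},&
 \rho_I(A)&=\av{\rho_t(A)^p}_I^{1/p},\\
 \rho_t^*(A)&=\|w(t)^{-1/2p}Aw(t)^{-1/2p}\|_{S_{p'}},&
 \rho_I^*(A)&=\av{\rho_t^*(A)^{p'}}_I^{1/p'}.
\end{align*}
Let $(\rho_I)^*$ be the norm dual to $\rho_I$ under the trace. Following \cite{HY}, $[w]_{A_p(\NN)}$ is the least $C$ such that $\rho_I^*\le C^{1/p}(\rho_I)^*$ for all $I$, and
\[
 \|f\|_{L_p(\NN,w)}=\|w^{1/2p}fw^{1/2p}\|_p,\qquad
 \big\|{\sup_\alpha}^+f_\alpha\big\|_{L_p(\NN,w)}
 =\|(w^{1/2p}f_\alpha w^{1/2p})_\alpha\|_{L_p(\NN;\ell_\infty)} .
\]
Here $L_p(\NN;\ell_\infty)$ is the noncommutative maximal space of Pisier and Junge; see \cite{Junge}.

\subsection{The sharp extrapolation theorem}
Let $(T_\alpha)_\alpha$ be linear maps from $\mathcal S_\NN^c$ to measurable $M_d(\C)$-valued functions. Assume that, for some $1<r<\infty$ and some increasing $\Phi$,
\begin{equation}\label{eq:hyp}
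 \big\|{\sup_\alpha}^+T_\alpha f\big\|_{L_r(\NN,w)}
 \le\Phi([w]_{A_r(\NN)})\|f\|_{L_r(\NN,w)},
 \qquad w\in A_r(\NN),\ f\in\mathcal S_\NN^c .
\end{equation}
Hong and Yin \cite[Theorem 1.2]{HY} deduce the same inequality at every exponent $p$, with $\Phi(t)$ replaced by
\begin{equation}\label{eq:HY}
 4\Phi\big((4\mathcal W_{p,d})^{r-p}t^\beta\big)\quad(p<r),\qquad
 8\Phi\big((4\mathcal W_{p',d})^{\frac{p-r}{p-1}}t^\beta\big)\quad(p>r).
\end{equation}
Here $\beta=\max\{1,\frac{r-1}{p-1}\}$, and $\mathcal W_{p,d}$ is the constant in their weighted maximal inequality, which they bound by a power of $d$. Thus the dimension appears inside $\Phi$, and the loss grows with $\Phi$. In \cite[Remark 5.2 and Section 6.1]{HY} they ask how the constants of their theory depend on $d$, with dimension-free extrapolation as the goal.

Our first result removes $d$ from the argument of $\Phi$. Define
\[
 \gamma=\gamma(p,r)=
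 \begin{cases}
 \frac1{p+1}\big(1-\frac pr\big),&p\le r,\\[0.4em]
 \frac1{p'+1}\big(1-\frac{p'}{r'}\big),&p\ge r.
 \end{cases}
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}. Let $1<p<\infty$ and $w\in A_p(\NN)$, and put $t=[w]_{A_p(\NN)}$. Then, for $f\in\mathcal S_\NN^c$,
\begin{equation}\label{eq:main1}
 \big\|{\sup_\alpha}^+T_\alpha f\big\|_{L_p(\NN,w)}
 \le 8\,d^{\gamma}\,\Phi(Ct^{C})\,\|f\|_{L_p(\NN,w)},
\end{equation}
where $C$ depends only on $p$ and $r$. Moreover, for every $\eps>0$,
\begin{equation}\label{eq:main2}
 \big\|{\sup_\alpha}^+T_\alpha f\big\|_{L_p(\NN,w)}
 \le C_\eps\,d^{\gamma+\eps}\,t^\eps\,\Phi(C_\eps t^{\beta})\,\|f\|_{L_p(\NN,w)},
\end{equation}
where $C_\eps$ depends only on $p$, $r$ and $\eps$.
\end{theorem}

Both estimates extend to $L_p(\NN,w)$ by density. The second keeps the power $t^\beta$ of \eqref{eq:HY}, at the cost of the factor $(dt)^\eps$. Our next result shows that $\gamma$ cannot be lowered. In particular, dimension-free extrapolation fails whenever $p\ne r$.

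\begin{theorem}\label{thm:sharp}
Let $1<p,r<\infty$, $p\neq r$, and $\eps>0$. There are $C,c>0$ with the following property. For every $d\ge2$ there exist a single linear operator $T$ satisfying \eqref{eq:hyp} with $\Phi(t)=t^{1/r}$, and a matrix weight $w$, such that
\[
 [w]_{A_p(\NN)}\le C,\qquad
 \|T\|_{L_p(\NN,w)\to L_p(\NN,w)}\ge c\,d^{\gamma-\eps}.
\]
\end{theorem}

\subsection{Majorants with a dimension-free $A_1$ constant}
Theorem \ref{thm:sharp} and \eqref{eq:HY} force $\mathcal W_{p,d}$ to be unbounded in $d$. So Theorem \ref{thm:main} does not follow by inserting a better maximal inequality into \eqref{eq:HY}. The usual iteration pays $\mathcal W_{p,d}$ at every step, and we have to show that the dimension need be paid only once.

We say that $w$ \emph{admits $(K,\Gamma)$-majorants} if every positive $f\in L_p(\NN,w)$ has a majorant $X\ge f$ satisfying \eqref{eq:A1} and $\|X\|_{L_p(\NN,w)}\le\Gamma\|f\|_{L_p(\NN,w)}$. Inequalities between matrices refer to the operator order.

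\begin{theorem}\label{thm:maj}
Let $1<p<\infty$, $w\in A_p(\NN)$ and $t=[w]_{A_p(\NN)}$. Then $w$ admits $(K,\Gamma)$-majorants for each of the following choices:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $K=C_pt^{C_p}$ and $\Gamma=2d^{1/(p+1)}$;
\item $K=C_{p,\eps}t^{1/(p-1)}$ and $\Gamma=C_{p,\eps}(dt)^\eps d^{1/(p+1)}$, for any $\eps>0$.
\end{enumerate}
\end{theorem}

Since matrices have no least upper bounds, we do not build $X$ from a maximal function. We split a vector $x$ into pieces $x_k$, one for each member of a sequence of stopping times, and define $\langle Xx,x\rangle$ as the minimum of a quadratic form over all such splittings. To verify \eqref{eq:A1} on an interval, we merge the pieces that belong to later times. The quadratic form has two parts. One controls averages over smaller intervals and comes from Junge's Doob inequality. The other controls averages over larger intervals and comes from a Rademacher--Menshov decomposition.

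\subsection{Organization of the paper}
Section \ref{sec:pre} collects dimension-free facts about the weighted norms. Section \ref{sec:forms} constructs the two quadratic forms, and Section \ref{sec:maj} combines them to prove Theorem \ref{thm:maj}. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Section \ref{sec:extra}. Section \ref{sec:open} records what remains open.

\section{Preliminaries on the weighted norms}\label{sec:pre}

In Sections \ref{sec:pre}--\ref{sec:maj} we fix $w\in A_p(\NN)$ and write
\[
 Q=[w]_{A_p(\NN)}^{1/p},\qquad a=w^{1/2p},\qquad \|h\|=\|h\|_{L_p(\NN,w)} .
\]
The constants $C,c>0$ depend only on $p$.

\subsection{Averages and upper bounds}
The dual of $L_p(\NN,w)$ under $\int\tr$ is $L_{p'}(\NN,w^{-p'/p})$. Let $A_Ih=\av h_I\chi_I$. By \cite[Proposition 3.6 and Lemma 3.8]{HY},
\begin{equation}\label{eq:avg}
 [w^{-p'/p}]_{A_{p'}(\NN)}=Q^{p'},\qquad
 \sup_I\|A_I\|_{L_p(\NN,w)\to L_p(\NN,w)}=Q .
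\end{equation}
The second identity holds for every matrix weight, with $Q=\infty$ allowed. It follows that the conditional expectation onto a partition into intervals has norm at most $Q$ on $L_p(\NN,w)$ and on its dual.

The norm $\|\cdot\|$ is monotone on positive functions. For finitely many positive $h_j$ define their \emph{join}
\[
 \bigvee_jh_j=a^{-1}\Big(\sum_j(ah_ja)^p\Big)^{1/p}a^{-1}.
\]
It dominates every $h_j$, because $x^{1/p}$ is operator monotone. For every measurable set $F$,
\begin{equation}\label{eq:join}
 \Big\|\chi_F\bigvee_jh_j\Big\|^p=\sum_j\|\chi_Fh_j\|^p .
\end{equation}

\subsection{Three dimension-free estimates}
The first lemma applies the scalar reverse H\"older inequality in each direction, as in \cite{LP,HLYY}.

\begin{lemma}\label{lem:RH}
There is $c_0=c_0(p)\in(0,\frac1{6p'})$ such that, with $\delta_1=c_0Q^{-p}$,
\begin{equation}\label{eq:Ainf}
 \|A\chi_F\|^p\le2(|F|/|I|)^{\delta_1}\|A\chi_I\|^p,\qquad F\subset I,\ A\in M_d(\C).
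\end{equation}
Moreover, if $0<\delta\le c_0Q^{-p'}$ and $1/q_0=1/p+3\delta$, then
\begin{equation}\label{eq:RH}
 \rho_I(\av h_I)\le2Q\av{\rho_t(h(t))^{q_0}}_I^{1/q_0}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A\ne0$. Testing \eqref{eq:avg} on scalar functions times $A$ shows that $\rho_t(A)^p$ is a scalar $A_p$ weight with characteristic at most $Q^p$. Likewise $\rho_t^*(A)^{p'}$ has $A_{p'}$ characteristic at most $Q^{p'}$. A scalar weight $\omega\in A_s$ satisfies $\av{\omega^{1+\eta}}_I^{1/(1+\eta)}\le2\av\omega_I$ for $\eta\le c/[\omega]_{A_s}$; see \cite[Theorem 2.3]{HP}. For small $c_0$, H\"older's inequality now gives \eqref{eq:Ainf}, and also
\[
 |\tr(A^*\av h_I)|\le2\av{\rho_t(h)^{q_0}}_I^{1/q_0}\rho_I^*(A).
\]
Since $\rho_I^*\le Q(\rho_I)^*$, this implies \eqref{eq:RH}.
\end{proof}

The second is a form of Lewis' lemma \cite{Lewis}.

\begin{lemma}\label{lem:Lewis}
For each $I$ there is a positive definite $\Theta_I$ with $\rho_I(\Theta_I)=1$ and
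\[
 |\tr(\Theta_I^{-1}A)|\le d\rho_I(A),\qquad A\in M_d(\C).
\]
In particular, $\rho_I^*(\Theta_I^{-1})\le Qd$.
\end{lemma}

\begin{proof}
Let $\Theta_I$ maximize the determinant on $\{A\ge0:\rho_I(A)\le1\}$. For Hermitian $A$ and small $s>0$ we have $\det(\Theta_I+sA)\le(1+s\rho_I(A))^d\det\Theta_I$. Differentiating at $s=0$ gives $\tr(\Theta_I^{-1}A)\le d\rho_I(A)$. For general $A$, multiply by a unimodular scalar and take the real part, which does not increase $\rho_I$.
\end{proof}

The third follows the argument of Gurarii--Gurarii \cite{GG} and James \cite{James} for bases in uniformly convex spaces.

\begin{lemma}\label{lem:GG}
Let $\kappa=cQ^{-\max\{p,p'\}}$ with $c$ small. Let $E_0,\dots,E_m$ be the conditional expectations onto successively finer finite partitions of an interval into intervals, where $m$ is a power of two. Then
\[
 \sum_{j=1}^m\|(E_j-E_{j-1})h\|^p\le(2Q)^pm^{1-\kappa}\|h\|^p .
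\]
\end{lemma}

\begin{proof}
Write $\|\cdot\|_*$ for the dual norm. Suppose $E_ju=u$ and $E_jv=0$, and put $\mu=\max\{\|u\|_*,\|v\|_*\}$. Since $u=E_j(u-v)$, we have $\mu\le2Q\|u-v\|_*$. With $b=\max\{p,p'\}$, the Clarkson inequalities \cite[Section 5]{PX} give $\|u+v\|_*^b+\|u-v\|_*^b\le(2\mu)^b$. Hence $\|u+v\|_*\le2^{1-\kappa}\mu$.

By induction, $\|\sum_{j\le m}v_j\|_*\le m^{1-\kappa}\max_j\|v_j\|_*$ whenever $v_j$ lies in the range of $E_j-E_{j-1}$. Take for $v_j$ the image under $E_j-E_{j-1}$ of a norming functional of $(E_j-E_{j-1})h$. This gives $\sum_j\|(E_j-E_{j-1})h\|\le2Qm^{1-\kappa}\|h\|$. Each term is at most $2Q\|h\|$, and the lemma follows.
\end{proof}

\section{Two quadratic forms on a dyadic tree}\label{sec:forms}

In this section we work on a fixed interval. For $0\le n\le n_*$, let $\F_n$ be generated by its dyadic subintervals of level $n$, and let $E_n$ be the conditional expectation. Stopping times take values in $\{0,\dots,n_*\}$, so the atoms of $\F_\tau$ are dyadic intervals.

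We identify a positive matrix $A$ with the form $A[x]=\langle Ax,x\rangle$. For $\lambda_j>0$, the Cauchy--Schwarz inequality reads
\begin{equation}\label{eq:CS}
 A\Big[\sum_jx_j\Big]\le\Big(\sum_j\lambda_j^{-1}\Big)\sum_j\lambda_jA[x_j].
\end{equation}
Throughout, $0<\delta\le\eps\le1/2$.

\subsection{Averages over smaller intervals}
The weight plays no role in this subsection, and all functions are $\F_{n_*}$-measurable. We use the noncommutative Doob inequality \cite{Junge}, with the constant from \cite{JX}: for an increasing family of trace-preserving conditional expectations $\mathcal E_n$ on a finite von Neumann algebra, $1<s\le2$ and $h\ge0$, there is $h'$ with $\mathcal E_nh\le h'$ for all $n$ and $\|h'\|_s\le C(s-1)^{-2}\|h\|_s$.

Write $\|h\|_{u,s}$ for the $L_u$ norm of $t\mapsto\|h(t)\|_{S_s}$.

\begin{lemma}\label{lem:Doob}
Let $u=1+\delta/2$ and $s=1+\eps$. Let $e_0\le\dots\le e_{n_*}$ be projection-valued functions of any matrix size, with $e_n$ being $\F_n$-measurable. Every $h\ge0$ has a majorant $R\ge h$ such that
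\[
 \|R\|_{u,s}\le2\|h\|_{u,s},\qquad e_n(E_nR)e_n\le K_0R\quad\text{for all }n,
\]
where $K_0=C\eps^{-2}\delta^{-1}$.
\end{lemma}

\begin{proof}
The functions $e_nge_n+\lambda(1-e_n)$, with $g$ and the scalar $\lambda$ both $\F_n$-measurable, form an increasing sequence of algebras. The corresponding conditional expectations satisfy $\mathcal E_nh\ge e_n(E_nh)e_n$ for $h\ge0$. Hence the sublinear operator
\[
 \mathfrak Mh(t)=\big\|\big(e_n(E_nh)e_n(t)\big)_n\big\|_{S_s(\ell_\infty)}
\]
satisfies $\|\mathfrak Mh\|_{L_s}\le C\eps^{-2}\|h\|_{s,s}$.

We claim that $|\{\mathfrak Mh>\eps^{-2}\lambda\}|\le C\|h\|_{1,s}/\lambda$. We may assume that $\lambda\ge E_0\|h\|_{S_s}$. Let $\sigma$ be the first $n$ with $E_n\|h\|_{S_s}>\lambda$, or $n_*$ if there is none. Then $\|E_\sigma h\|_{S_s}\le2\lambda$, and $\mathfrak Mh=\mathfrak M(E_\sigma h)$ outside a set of measure at most $\|h\|_{1,s}/\lambda$. The claim follows from the $L_s$ bound for $E_\sigma h$.

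Marcinkiewicz interpolation gives $\|\mathfrak Mh\|_{L_u}\le\frac12K_0\|h\|_{u,s}$. For a positive sequence, the $S_s(\ell_\infty)$ norm is the least norm of a common majorant. So, starting from $h_0=h$, we can choose $h_{j+1}$ dominating all $e_n(E_nh_j)e_n$, with $\|h_{j+1}\|_{u,s}\le\frac12K_0\|h_j\|_{u,s}$. Take $R=\sum_jK_0^{-j}h_j$.
\end{proof}

The point of the next lemma is that its last estimate holds in the operator order, at all the stopping times at once.

\begin{lemma}\label{lem:future}
Let $\tau_1\le\dots\le\tau_M$ be stopping times, and let $\pi_n$ be the projection of $(\C^d)^M$ onto the coordinates $k$ with $\tau_k\le n$. Let $g\ge\Xi$, where $\Xi$ is a constant positive definite matrix, and put $\hat g=(\tr\Xi^{-1}g)^\delta g$. There is a function $Z=(Z_{kl})$, with values in the positive forms on $(\C^d)^M$, such that
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $Z[(x_k)_k]\ge g[\sum_kx_k]$;
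\item $\pi_n(E_nZ)\pi_n\le K_0Z$ for all $n$;
\item $E_{\tau_k}Z_{kk}\le\Lambda E_{\tau_k}\hat g$ for all $k$, where $\Lambda=C(dM)^{2\eps}$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a conjugation, $\Xi=1$. We first show that, given positive definite $\F_{\tau_k}$-measurable functions $z_k$, some $Z$ satisfies (a), (b) and
\begin{equation}\label{eq:tested}
 \sum_k\int\tr(z_kZ_{kk})\le\frac\Lambda2\sum_k\int\tr(z_k\hat g).
\end{equation}

Put $z=\operatorname{diag}(z_k)$, $\phi=(z_k^{1/2}gz_l^{1/2})_{k,l}$ and $b=8^{2/\delta}$. Let $e^j$ be the projection onto the coordinates $k$ with $b^j\le\tr z_k<b^{j+1}$. Let $F_j=\{e^j\ne0\}$, and let $J(t)$ be the largest $j$ with $t\in F_j$. Set $\phi_j=e^j\phi e^j$ and $\psi_j=2^{J-j+1}\phi_j$. Then $\phi\le\sum_j\psi_j$ by \eqref{eq:CS}.

For fixed $j$, the projections $\pi_ne^j$ increase with $n$ and are $\F_n$-measurable. Apply Lemma \ref{lem:Doob} to them and to $\psi_j$, and compress the majorant by $e^j$. The result $R_j$ is supported on $F_j$, and
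\[
 R_j\ge\psi_j,\qquad\pi_n(E_nR_j)\pi_n\le K_0R_j,\qquad
 \|R_j\|_{u,s}\le2\|\tr\psi_j\|_{L_u}.
\]
Since $\pi_nz^{-1/2}$ is $\F_n$-measurable, $Z=z^{-1/2}(\sum_jR_j)z^{-1/2}$ satisfies (a) and (b).

On $F_j$ we have $b^j\le\tr\phi_j\le Mb^{j+1}\tr g$. The lower bound gives $b^j|F_j|\le\int b^{-j\delta/2}(\tr\psi_j)^u$. By H\"older's inequality and then the upper bound,
\begin{align*}
 \int\tr R_j&\le2(dM)^\eps|F_j|^{1/u'}\|\tr\psi_j\|_{L_u}
 \le2(dM)^\eps\int b^{-j\delta/2}(\tr\psi_j)^u\\
 &\le C(dM)^\eps\int4^{J-j}(M\tr g)^{\delta/2}\tr\phi_j .
\end{align*}
As $\tr\phi\ge b^J$, we also have
\[
 \frac{\tr\phi_j}{\tr\phi}\le\min\{1,Mb^{j+1-J}\tr g\}\le8^{j+1-J}(M\tr g)^{\delta/2}.
\]
Summing over $j\le J$ and using $\tr\phi=\sum_k\tr(z_kg)$ proves \eqref{eq:tested}.

Now consider the tuples $(H_k)$ of Hermitian $\F_{\tau_k}$-measurable functions for which some $Z$ satisfies (a), (b) and $H_k\ge E_{\tau_k}Z_{kk}$ for all $k$. They form a nonempty convex set in a finite-dimensional space, stable under adding positive tuples. If $(\Lambda E_{\tau_k}\hat g)_k$ were outside this set, separation would give positive $\F_{\tau_k}$-measurable $z_k$, not all zero, with
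\[
 \sum_k\int\tr(z_kZ_{kk})\ge\Lambda\sum_k\int\tr(z_k\hat g)>0
\]
for every $Z$ satisfying (a) and (b). This contradicts \eqref{eq:tested} for $z_k+\eta1$ with $\eta>0$ small.
\end{proof}

\subsection{Averages over larger intervals}
Let $\tau_0\le\tau_1\le\cdots$ be stopping times. A \emph{block} is a set of integers $B=\{i2^j+1,\dots,(i+1)2^j\}$ with $i,j\ge0$. Put $E_B=E_{\tau_{\min B-1}}$. A family $(H_B)$ of positive functions is \emph{predictable} if $H_B=E_BH_B$ for every $B$. For a sequence $y$ of vectors, write $y^{(k)}=(y_1,\dots,y_k,0,\dots)$.

\begin{lemma}\label{lem:past}
Let $(H_B)$ be predictable and indexed by the blocks in $\{1,\dots,2^L\}$. There are a predictable family $(P_B)$ and a function $P$, with values in the positive forms on $(\C^d)^{2^L}$, such that for all $k$:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $P[y^{(k)}]$ is $\F_{\tau_{k-1}}$-measurable, and
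$\sum_{B\ni k}H_B[y_k]\le P[y^{(k)}]\le CQ\eps^{-3}P[y]$;
\item $P[(x,\dots,x)^{(k)}]\le V[x]$, where $V=(L+1)^22^{\eps L}\bigvee_BP_B$.
\end{enumerate}
Moreover,
\[
 \|V\|\le2(L+1)^32^{3\eps L}\Big(\sum_B\|H_B\|^p\Big)^{1/p}.
\]
If all $H_B$ vanish outside a set in $\F_{\tau_0}$, so do $P$ and $V$.
\end{lemma}

\begin{proof}
We define $P_B$ by induction on $\min B$. If $B$ is the right half of a block whose left half is $B^-$, put
\[
 P_B=H_B+\frac\eps Q\sum_{2^j\le|B|}E_B\Big(\bigvee_{B'\subset B^-,\ |B'|=2^j}P_{B'}\Big).
\]
Otherwise put $P_B=H_B$. Let $h=(\sum_B\|H_B\|^p)^{1/p}$ and $\nu_i=(\sum_{|B|=2^i}\|P_B\|^p)^{1/p}$. By \eqref{eq:join} and Minkowski's inequality, $\nu_i\le h+\eps\sum_{j\le i}\nu_j$. Therefore
\[
 \sum_{i\le L}\nu_i\le(L+1)(1-\eps)^{-L-1}h\le2(L+1)2^{2\eps L}h,
\]
which gives the bound for $\|V\|$.

The function $U_k=\sum_{B\ni k}P_B$ is $\F_{\tau_{k-1}}$-measurable, and
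\begin{equation}\label{eq:quasi}
 U_k\le(Q/\eps)U_l,\qquad k\le l.
\end{equation}
Indeed, for $k<l$ let $B^-\ni k$ and $B\ni l$ be the halves of the smallest block containing both. Every $P_{B'}$ with $B'\subset B^-$ is fixed by $E_B$, so $\sum_{k\in B'\subset B^-}P_{B'}\le(Q/\eps)P_B$. The other terms of $U_k$ occur in $U_l$.

With $y_{2^L+1}=0$, put $\partial_By=y_{\min B}-y_{\max B+1}$ and
\[
 P[y]=\sum_B|B|^\eps U_{\min B}[\partial_By].
\]
Then
\[
 P[y^{(k)}]=\sum_{\max B<k}|B|^\eps U_{\min B}[\partial_By]
 +\sum_{B\ni k}|B|^\eps U_{\min B}[y_{\min B}].
\]
This formula gives (b), the measurability in (a) and the lower bound in (a). The statement on supports is clear from the construction.

For the upper bound in (a), partition $\{\min B,\dots,2^L\}$ into blocks $B'$ of length at least $|B|$, with at most two of each length. Then $y_{\min B}=\sum_{B'}\partial_{B'}y$. By \eqref{eq:CS} with weights $|B'|^{\eps/2}$, and by \eqref{eq:quasi},
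\[
 |B|^\eps U_{\min B}[y_{\min B}]
 \le\frac{CQ}{\eps^2}\sum_{|B'|\ge|B|}\Big(\frac{|B|}{|B'|}\Big)^{\eps/2}
 |B'|^\eps U_{\min B'}[\partial_{B'}y].
\]
There is one block $B\ni k$ of each length, so the sum over these blocks is at most $CQ\eps^{-3}P[y]$.
\end{proof}

\section{Construction of the majorants}\label{sec:maj}

In this section we prove Theorem \ref{thm:maj}, first on a finite dyadic tree and then for all intervals. We write $A\lessapprox B$ for $A\le C\eps^{-C}(dQ)^{C\eps}B$.

\subsection{The dyadic case}

\begin{proposition}\label{prop:dyadic}
Let $0<\eps\le1/2$, and let $N$ be a power of two with $2\le N\le2d$. Every positive definite $\F_{n_*}$-measurable $f$ has a majorant $X\ge f$ such that $E_nX\le C\eps^{-3}Q^{p'}X$ for $n<n_*$, and
\[
 \|X\|\lessapprox\Big(\frac dN+\min\{N^{1/p},Q^CN^{(1-\kappa)/p}\}\Big)\|f\| .
\]
\end{proposition}

\begin{proof}
Denote the expression in parentheses by $\Sigma$; thus $\Sigma\ge1$. Set
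\[
 \delta=c_0\eps Q^{-p'},\qquad\lambda=2\cdot8^{1/\delta},\qquad D=4\lambda^2Qd .
\]
Let $\ell$ be the least power of two with $2^{(\ell-1)\delta_1}\ge2(QD)^p$, and put $M=\ell N$. Then $\ell\le C\eps^{-1}Q^{p+p'}\log(2dQ)$. Hence $\ell\lessapprox Q^{p+p'}$, and $(\ell M)^\eps$, $\log(\ell M)$ and $D^\delta$ are all $\lessapprox1$.

Let $1/q=1/p+\delta$ and $m_I=\av{\rho_t(f(t))^q}_I^{1/q}$. A family $\mathcal G$ of dyadic intervals is $b$-Carleson if $\sum_{J\in\mathcal G,J\subset I}|J|\le b|I|$ for all dyadic $I$. For such a family, the scalar Carleson embedding theorem in $L_{p/q}$ gives
\begin{equation}\label{eq:Carleson}
 \sum_{I\in\mathcal G}|I|m_I^p\le Cb\delta^{-1}\|f\|^p .
\end{equation}

\emph{Step 1: principal intervals.}
We define stopping times $\sigma_i$, starting with $\sigma_0=0$. Put $\Omega_i=\{\sigma_i<n_*\}$. The atoms $S$ of $\F_{\sigma_i}$ in $\Omega_i$ are the \emph{principal intervals of generation $i$}. On such an $S$, let $\sigma_{i+1}$ stop at the maximal dyadic $I\subset S$ with
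\[
 m_I>\lambda m_S\qquad\text{or}\qquad\rho_I^*(\Theta_S^{-1})>\lambda Qd .
\]
Put $\sigma_{i+1}=n_*$ everywhere else. By Lemma \ref{lem:Lewis} and the weak type maximal inequality,
\begin{equation}\label{eq:sparse}
 |\Omega_{i+1}\cap S|\le(2/\lambda)|S|=8^{-1/\delta}|S|.
\end{equation}
Let $\mathcal D(S)$ consist of the dyadic $I\subset S$ whose level is at most $\sigma_{i+1}$ on $I$. For these intervals, $m_I\le2\lambda m_S$ and $\rho_I^*(\Theta_S^{-1})\le2\lambda Qd$. Hence
\begin{equation}\label{eq:range}
 \tr(\Theta_S^{-1}A)\le Dm_S\qquad\text{if }I\in\mathcal D(S),\ A\ge0,\ \rho_I(A)\le m_I .
\end{equation}

Let $\nu(t)$ be the number of sets $\Omega_i$ containing $t$. On each $S$ of generation $i$ define
\[
 \Xi_S=m_S\Theta_S/M,\qquad g_i=2^{\nu-i}(f+\Xi_S),\qquad
 \hat g_i=(\tr\Xi_S^{-1}g_i)^\delta g_i,
\]
and let $\hat g_i=0$ outside $\Omega_i$. Then $\hat g_i=\zeta(f+\Xi_S)$ on $S$, with a scalar function $\zeta\le4^{\nu-i}(d+\tr\Xi_S^{-1}f)^\delta$.

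Let $I\in\mathcal D(S)$. By \eqref{eq:sparse}, the set $\{\nu-i\ge2+j\}=\Omega_{i+1+j}$ has density at most $8^{-j/\delta}$ in $I$. Thus $\av{4^{(\nu-i)/\delta}}_I\le2\cdot16^{1/\delta}$. By \eqref{eq:RH} and \eqref{eq:range}, $\av{\tr\Xi_S^{-1}f}_I\le2QMD$. The Cauchy--Schwarz inequality gives
\[
 \av{\zeta^{1/(2\delta)}}_I^{2\delta}\le\Lambda_1:=32(d+2QMD)^\delta\lessapprox1 .
\]
So $\av\zeta_I\le\Lambda_1$, and $\rho_I(\av{\zeta f}_I)\le2Q\Lambda_1m_I$ by \eqref{eq:RH} and H\"older's inequality. Using \eqref{eq:range} again, we obtain
\begin{equation}\label{eq:ghat}
 \rho_I(\av{\hat g_i}_I)\le\Lambda_1\big(2Qm_I+\rho_I(\Xi_S)\big),\qquad
 \av{\hat g_i}_I\le3\Lambda_1QDm_S\Theta_S .
\end{equation}

\emph{Step 2: intermediate stopping times.}
We insert stopping times
\[
 \sigma_i=\tau_{iM}\le\tau_{iM+1}\le\dots\le\tau_{(i+1)M}=\sigma_{i+1}.
\]
For $iM\le k\le(i+1)M$, an atom of $\F_{\tau_k}$ is called \emph{live} in generation $i$ if $\tau_k<\sigma_{i+1}$ on it. Divide the indices $iM<k\le(i+1)M$ into $\ell$ blocks of length $N$, called \emph{rounds}.

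Let $B=\{k_0+1,\dots,k_0+N\}$ be one of the first $\ell-1$ rounds. On each live atom $J$ of $\F_{\tau_{k_0}}$ put
\[
 \Upsilon_B=\frac{8d}N\rho_J(\av{\hat g_i}_J)\Theta_J,\qquad G_n=E_n\hat g_i+\Upsilon_B,
\]
\[
 \tau_k=\sigma_{i+1}\wedge\inf\{n>\tau_{k-1}:G_n\not\le2G_{\tau_{k-1}}\},\qquad k\in B .
\]
Elsewhere put $\Upsilon_B=0$ and $\tau_k=\sigma_{i+1}$. For the last round $B$, put $\tau_k=\sigma_{i+1}$ for all $k\in B$. In this case let $\Upsilon_B=3\Lambda_1QDm_S\Theta_S$ on the live atoms of $\F_{\tau_{\min B-1}}$ in $S$, and $\Upsilon_B=0$ elsewhere. By the stopping rule and \eqref{eq:ghat}, for $k$ in any round $B$,
\begin{equation}\label{eq:between}
 E_n\hat g_i\le2E_{\tau_{k-1}}\hat g_i+\Upsilon_B\qquad\text{on }\{\tau_{k-1}\le n<\tau_k\}.
\end{equation}

We claim that at most half of $J$ is still live at the end of the round. We count the stops with a logarithmic determinant, a device familiar from \cite{TV} and from online row sampling \cite{CMP}. The matrix $R_k=G_{\tau_{k-1}}^{-1/2}G_{\tau_k}G_{\tau_{k-1}}^{-1/2}$ has mean $1$ on $J$. It has an eigenvalue larger than $2$ wherever $\tau_k<\sigma_{i+1}$. The function $x-1-\log x$ is nonnegative, and exceeds $1/4$ for $x\ge2$. Hence
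\[
 -\av{\log\det R_k}_J=\av{\tr(R_k-1-\log R_k)}_J
 \ge\frac{|J\cap\{\tau_{k_0+N}<\sigma_{i+1}\}|}{4|J|}.
\]
The sum of the left sides over $k\in B$ telescopes. Since $G_n\ge\Upsilon_B$, it is at most
\[
 \log\det(1+\Upsilon_B^{-1}\av{\hat g_i}_J)\le\tr(\Upsilon_B^{-1}\av{\hat g_i}_J)\le N/8,
\]
by Lemma \ref{lem:Lewis}. This proves the claim.

\emph{Step 3: a predictable bound for the averages.}
We construct a predictable family $(H_B)$, indexed by blocks of length at most $M$, such that
\begin{equation}\label{eq:H}
 E_n\hat g_i\le\sum_{B\ni k}H_B\ \text{ on }\{\tau_{k-1}\le n<\tau_k\},\qquad
 \Big(\sum_B\|H_B\|^p\Big)^{1/p}\lessapprox Q^{p'}\Sigma\|f\| .
\end{equation}
Here $iM<k\le(i+1)M$, and the $H_B$ with $B\ni k$ will vanish outside $\Omega_i$.

Consider three families of intervals, each taken over all generations.
\begin{itemize}
\item The live atoms at which a round starts form a $6$-Carleson family. Indeed, inside such an atom $J$, those of the same generation have total length at most $2|J|$ by Step 2. The later principal intervals have total length at most $2|J|$ by \eqref{eq:sparse}, and each contributes at most twice its length. This family contains the principal intervals.
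\item All live atoms form a $7N$-Carleson family. Indeed, a round has $N$ steps, and the live atoms inside $I$ that come from rounds started strictly above $I$ all belong to one round.
\item The atoms of $\F_{\sigma_{i+1}}$ in $\Omega_i$ form a $3$-Carleson family, since each is principal or of level $n_*$.
\end{itemize}
For disjoint intervals $I\subset S$ we have $\sum|I|\rho_I(\Xi_S)^p\le M^{-p}|S|m_S^p$. Also $p+p'=pp'$. So \eqref{eq:ghat} and \eqref{eq:Carleson} give
\begin{equation}\label{eq:three}
 \Big(\sum_{I\in\mathcal G}|I|\rho_I(\av{\hat g_i}_I)^p\Big)^{1/p}\lessapprox b^{1/p}Q^{p'}\|f\|
\end{equation}
for each of the three families $\mathcal G$. Here $b$ is its Carleson constant, and $i$ is the generation in which $I$ arises.

For a last round $B$, the support of $\Upsilon_B$ has density at most $2^{1-\ell}$ in $S$. Thus $\|\chi_S\Upsilon_B\|^p\le(3\Lambda_1m_S)^p|S|$, by \eqref{eq:Ainf} and the choice of $\ell$. Together with \eqref{eq:three} for the first family, this yields
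\[
 \Big(\sum_{\text{rounds }B}\|\Upsilon_B\|^p\Big)^{1/p}\lessapprox(1+d/N)Q^{p'}\|f\| .
\]
We take $H_B=\Upsilon_B+H'_B$, where $\Upsilon_B=0$ if $B$ is not a round, and $(H_B')$ accounts for the first term in \eqref{eq:between}. There are two choices.

The first is $H'_{\{k\}}=2\chi_{\{\tau_{k-1}<\sigma_{i+1}\}}E_{\tau_{k-1}}\hat g_i$, with $H_B'=0$ for longer blocks. By \eqref{eq:three} for the second family, $(\sum\|H_B'\|^p)^{1/p}\lessapprox N^{1/p}Q^{p'}\|f\|$.

For the second choice, let $B_i=\{iM+1,\dots,(i+1)M\}$ and $H'_{B_i}=2E_{\sigma_i}\hat g_i$. If $B\subsetneq B_i$ is a right half with left neighbour $B^-$, put
\[
 \Delta_B=(E_B-E_{B^-})\hat g_i,\qquad H_B'=2E_B(a^{-1}|a\Delta_Ba|a^{-1}).
\]
Put $H'_B=0$ for the other blocks. Then $H_B'\ge2\Delta_B$ and $\|H_B'\|\le2Q\|\Delta_B\|$. Telescoping gives $E_{\tau_{k-1}}\hat g_i=E_{\sigma_i}\hat g_i+\sum\Delta_B$, summed over these right halves $B\ni k$. Hence $2E_{\tau_{k-1}}\hat g_i\le\sum_{B\ni k}H'_B$. For each length of $B$, apply Lemma \ref{lem:GG} to $E_{\sigma_{i+1}}\hat g_i$. Then sum over $i$, using \eqref{eq:three} for the third family. We get
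\[
 \Big(\sum_B\|H_B'\|^p\Big)^{1/p}\lessapprox Q^2(\ell N)^{(1-\kappa)/p}Q^{p'}\|f\| .
\]
The better of the two choices satisfies \eqref{eq:H}.

\emph{Step 4: definition of the majorant.}
On each principal interval $S$ of generation $i$, apply Lemma \ref{lem:future} to $g_i$, $\Xi_S$ and $(\tau_k)_{k\in B_i}$. This gives a form $Z_i$ on $\Omega_i$, with $K_0\le C\eps^{-3}Q^{p'}$ and $\Lambda\lessapprox1$. Call $\mathbf x=(x_k)_{k\ge1}$ \emph{admissible at $t$} if $x_k=0$ for $k>\nu(t)M$. For such $\mathbf x$, since $\sum_{i<\nu}2^{i-\nu}\le1$, \eqref{eq:CS} gives
\begin{equation}\label{eq:Zf}
 Z(t)[\mathbf x]:=\sum_{i<\nu(t)}Z_i(t)[(x_k)_{k\in B_i}]\ge f(t)\Big[\sum_kx_k\Big].
\end{equation}

Next apply Lemma \ref{lem:past} to $(H_B)$ on each block $\{j\ell M+1,\dots,(j+1)\ell M\}$, $j\ge0$, taking $H_B=0$ for $|B|>M$. This gives forms $P_j$, acting on the corresponding coordinates of a sequence $y$, and functions $V_j$. The finite sums $P=\sum_jP_j$ and $V=\sum_jV_j$ satisfy (a) and the inequality in (b) of that lemma for all $k\ge1$.

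The function $V_j$ vanishes outside $\Omega_{j\ell}$, and is a multiple of a join of $\F_{\sigma_{(j+1)\ell}}$-measurable functions. By \eqref{eq:join}, \eqref{eq:Ainf}, \eqref{eq:sparse} and $\ell\delta_1\ge1$,
\[
 \|\chi_{\Omega_{(j+n)\ell}}V_j\|^p\le2^{2-n}\|V_j\|^p,\qquad n\ge0 .
\]
Write $V=\sum_{n\ge0}\sum_j\chi_{\Omega_{(j+n)\ell}\setminus\Omega_{(j+n+1)\ell}}V_j$. The terms of each inner sum have disjoint supports, so
\begin{equation}\label{eq:V}
 \|V\|\le C\Big(\sum_j\|V_j\|^p\Big)^{1/p}\lessapprox Q^{p'}\Sigma\|f\| .
\end{equation}

Put $W=f+Q^{-p'}\Lambda V$. With $y_k=\sum_{l\ge k}x_l$, define
\[
 X(t)[x]=\min\big\{Z(t)[\mathbf x]+\Lambda P(t)[y]+W(t)[x_\infty]\big\},
\]
where the minimum is over $\mathbf x$ admissible at $t$ and $x_\infty\in\C^d$ with $x_\infty+\sum_kx_k=x$. We minimize a positive definite form over the fibres of a linear map. So $X(t)$ is a positive definite form, measurable in $t$. By \eqref{eq:Zf}, $f\le2X$. The choice $\mathbf x=0$ gives $X\le W$, and hence $\|X\|\lessapprox\Sigma\|f\|$ by \eqref{eq:V}.

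\emph{Step 5: the $A_1$ condition.}
Let $I$ have level $n<n_*$. There is one index $k$, say $k\in B_i$, with $\tau_{k-1}\le n<\tau_k$ on $I$; then $I\subset\Omega_i$. Fix $t\in I$ and $x\in\C^d$, and let $(\mathbf x,x_\infty)$ be the minimizer at $t$. The sequence
\[
 \mathbf x'=(x_1,\dots,x_{k-1},\,y_k+x_\infty,\,0,\dots)
\]
has sum $x$ and is admissible at every point of $I$. Its tail sums are $y'=y^{(k)}+(x_\infty,x_\infty,\dots)^{(k)}$. By Lemma \ref{lem:past}, $P[y']$ is constant on $I$, and
\[
 P(t)[y']\le CQ\eps^{-3}P(t)[y]+2V(t)[x_\infty].
\]
On $I$, the projection $\pi_n$ keeps exactly the coordinates below $k$. Moreover $I\in\F_{\tau_k}$. By Lemma \ref{lem:future}(b),(c), then \eqref{eq:H} and Lemma \ref{lem:past}(a),
\begin{align*}
 \av{Z[\mathbf x']}_I&\le2\av{Z[\mathbf x^{(k-1)}]}_I+2\av{(Z_i)_{kk}}_I[y_k']\\
 &\le2K_0Z(t)[\mathbf x]+2\Lambda\av{\hat g_i}_I[y_k']
 \le2K_0Z(t)[\mathbf x]+2\Lambda P(t)[y'].
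\end{align*}
Using the competitor $(\mathbf x',0)$ at every point of $I$, we conclude that
\[
 \av X_I[x]\le2K_0Z(t)[\mathbf x]+3\Lambda P(t)[y']\le C\eps^{-3}Q^{p'}X(t)[x].
\]
Thus $2X$ is the required majorant.
\end{proof}

\subsection{Passage to all intervals}
We take a geometric mean over translated dyadic grids. For scalar weights this idea is due to Pipher, Ward and Xiao \cite{PWX}; see \cite{NS} for a related use of shifted grids.

For $2^j$ positive definite matrices, let $\mathfrak G$ be obtained by iterating the geometric mean $A\#B=A^{1/2}(A^{-1/2}BA^{-1/2})^{1/2}A^{1/2}$ along a binary tree. It inherits the following properties from $\#$ \cite{Ando}. It is monotone, jointly concave and bounded by the arithmetic mean. Also $\mathfrak G(A,\dots,A)=A$, and $\mathfrak G((\lambda_iA_i)_i)=(\prod_i\lambda_i)^{2^{-j}}\mathfrak G((A_i)_i)$ for scalars $\lambda_i>0$.

\begin{proof}[Proof of Theorem \ref{thm:maj}]
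Fix $\eps$ and $N$. Let $K$ and $\Gamma$ be the $A_1$ constant and the norm constant in Proposition \ref{prop:dyadic}. We first show that $w$ admits $(CK,\Gamma)$-majorants.

Given $f\ge0$ in $L_p(\NN,w)$, choose $f_n\to f$ in norm, with $f_n$ constant on the dyadic intervals of length $2^{-n}$ and positive definite on $[-3\cdot2^n,3\cdot2^n)$. For $\omega\in2^{-n}\Z\cap[0,2^{n+1})$, apply Proposition \ref{prop:dyadic} to $f_n$ on $\omega+[-3\cdot2^n,2^n)$, with smallest intervals of length $2^{-n-1}$. Call the majorant $X^\omega$. Put $X_n=\mathfrak G((X^\omega)_\omega)$ on $J_n=[-2^n,2^n)$, and $X_n=0$ elsewhere. Then $X_n\ge f_n$ on $J_n$, and $\|X_n\|\le\Gamma\|f_n\|$.

Let $I\subset J_n$ with $|I|\ge2^{-n}$. Let $I^\omega$ be the smallest interval of the grid $\omega$ containing the interior of $I$. For $2^j\ge|I|$, the proportion of $\omega$ with $|I^\omega|>2^j$ is at most $2|I|2^{-j}$. So the mean of $\log(|I^\omega|/|I|)$ over $\omega$ is bounded by an absolute constant. On $I$ we obtain
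\[
 \av{X_n}_I\le\mathfrak G\big((\av{X^\omega}_I)_\omega\big)
 \le\mathfrak G\Big(\Big(K\frac{|I^\omega|}{|I|}X^\omega\Big)_\omega\Big)\le CKX_n .
\]
Integration over a bounded set is continuous on $L_p(\NN,w)$. Hence these inequalities pass to a weak cluster point of $(X_n)$, which is the desired majorant.

For (ii), let $N$ be the least power of two exceeding $d^{p/(p+1)}$, and replace $\eps$ by a small multiple of itself. Note that $Q^{p'}=t^{1/(p-1)}$.

For (i), let $N$ be the least power of two exceeding $d^{p/(p+1-\kappa)}$. Then
\begin{equation}\label{eq:gain}
 \frac dN+N^{(1-\kappa)/p}\le3d^{\frac{1-\kappa}{p+1-\kappa}}
 \le3d^{\frac1{p+1}-\frac{p\kappa}{(p+1)^2}} .
\end{equation}
Take $\eps=c\kappa$ so small that this gain absorbs $d^{C\eps}$. We get a majorant $X$ with $A_1$ constant $K_1$ and norm at most $K_1d^{1/(p+1)}\|f\|$, where $K_1=CQ^C$. Finally, $f+X/K_1$ has $A_1$ constant at most $2K_1^2$ and norm at most $2d^{1/(p+1)}\|f\|$.
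\end{proof}

\section{Extrapolation and its optimality}\label{sec:extra}

\subsection{From majorants to extrapolation}
The deduction follows the interpolation and duality argument of Hong and Yin \cite[Sections 4 and 5]{HY}. We repeat it in order to keep the constants $K$ and $\Gamma$ apart. As before, $a=w^{1/2p}$.

\begin{lemma}\label{lem:factor}
Let $p<r<\infty$ and $\theta=1-p/r$, and suppose that $w\in A_p(\NN)$ admits $(K,\Gamma)$-majorants. For $y\in L_p^+(\NN)$ and $\eta>0$ there is a positive definite $v\ge y$ with
\[
 \|v\|_p\le\Gamma\|y\|_p+\eta,\qquad
 \big[|v^{-\theta/2}a|^{2r}\big]_{A_r(\NN)}\le K^{r-p}[w]_{A_p(\NN)} .
\]
\end{lemma}

\begin{proof}
Add a small multiple of $e^{-|t|}1_d$ to $y$. Let $X$ be a majorant of $a^{-1}ya^{-1}$, and put $v=aXa$. Fix $I$, and let $F\subset I$ be a set on which $a^{\pm1}$ and $v^{\pm1}$ are bounded. Consider the analytic family
\[
 \mathcal T_zh=\chi_Fv^{-z/2}a\,A_I(\chi_Fa^{-1}v^{z/2}hv^{z/2}a^{-1})\,av^{-z/2}.
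\]
For $\Re z=0$ its norm on $L_p(\NN)$ is at most $[w]_{A_p(\NN)}^{1/p}$. The map $\mathcal T_1$ is positive, and $\mathcal T_1(1)\le K$ by \eqref{eq:A1}. So for $\Re z=1$ the norm on $\NN$ is at most $K$. Stein interpolation gives $\|\mathcal T_\theta\|_{L_r\to L_r}^r\le K^{r-p}[w]_{A_p(\NN)}$.

Let $b=v^{-\theta/2}a$, and let $F$ increase to $I$. Testing on $h=\chi_{F_0}bb^*$, for a fixed such set $F_0$ of positive measure, shows that $|b|^{2r}$ is integrable on $I$. Since $\|g\|_{L_r(\NN,|b|^{2r})}=\|bgb^*\|_r$, the bound for $\mathcal T_\theta$ becomes the same bound for $A_I$ on this space. Now apply \eqref{eq:avg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $h=afa$ and $h_\alpha=a(T_\alpha f)a$. The case $p=r$ is trivial.

Suppose that $p<r$, and apply Lemma \ref{lem:factor} to $y=|h|+|h^*|$. With the polar decomposition $h=U|h|$, we have $h=|h^*|^{\theta/2}U|h|^{1-\theta}|h|^{\theta/2}$. Since $|h|^\theta,|h^*|^\theta\le v^\theta$, it follows that
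\begin{equation}\label{eq:test}
 \|v^{-\theta/2}hv^{-\theta/2}\|_r\le\|h\|_p^{1-\theta}.
\end{equation}
Use H\"older's inequality for maximal norms \cite[Lemma 2.5]{HY}, and then \eqref{eq:hyp} for the weight $|v^{-\theta/2}a|^{2r}$. This gives
\[
 \big\|{\sup_\alpha}^+h_\alpha\big\|_p
 \le\|v\|_p^\theta\big\|{\sup_\alpha}^+v^{-\theta/2}h_\alpha v^{-\theta/2}\big\|_r
 \le\|v\|_p^\theta\,\Phi(K^{r-p}t)\|h\|_p^{1-\theta}.
\]
Letting $\eta\to0$, we obtain the bound $(2\Gamma)^{1-p/r}\Phi(K^{r-p}t)$.

Suppose that $p>r$. Put $\theta=1-p'/r'$, and let $(K,\Gamma)$ now refer to the weight $w^{-p'/p}$ at the exponent $p'$. Its characteristic is $t^{p'-1}$. Let $(y_\alpha)$ be a finite positive family, with $y=\sum y_\alpha$ and $\|y\|_{p'}\le1$. Lemma \ref{lem:factor} and \eqref{eq:avg} give $v\ge y$ with
\[
 \|v\|_{p'}\le\Gamma+\eta,\qquad
 \big[|v^{\theta/2}a|^{2r}\big]_{A_r(\NN)}\le t_1:=(K^{r'-p'}t^{p'-1})^{r-1}.
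\]
As in \eqref{eq:test}, $\|v^{-\theta/2}yv^{-\theta/2}\|_{r'}\le1$. The duality between $L_{r'}(\NN;\ell_1)$ and $L_r(\NN;\ell_\infty)$, together with \eqref{eq:hyp}, yields
\[
 \Big|\sum_\alpha\int\tr(y_\alpha h_\alpha)\Big|
 \le\big\|{\sup_\alpha}^+v^{\theta/2}h_\alpha v^{\theta/2}\big\|_r
 \le\Phi(t_1)\|v^{\theta/2}hv^{\theta/2}\|_r
 \le\Phi(t_1)\|v\|_{p'}^\theta\|h\|_p .
\]
Testing against such positive families determines the maximal norm up to a factor $4$ \cite[Lemmas 2.1, 2.3 and 2.4]{HY}. So we obtain the bound $4\Gamma^{1-p'/r'}\Phi(t_1)$.

In both cases, Theorem \ref{thm:maj}(i) gives \eqref{eq:main1} and Theorem \ref{thm:maj}(ii) gives \eqref{eq:main2}.
\end{proof}

\subsection{Optimality of the exponent}
Fix $1/p'<\lambda<1$. From now on, constants may also depend on $\lambda$. Let $\Pi_n$ be the projection of $\C^d$ onto the first $n$ coordinates. We start from a conditional basis of Babenko's type \cite{Bab}, and estimate it by Stein's argument for power weights \cite{Stein}.

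\begin{lemma}\label{lem:G}
For $d\ge2$ there are an integer $N\ge cd^{p/(p+1)}$, a positive definite $G\in M_d(\C)$, vectors $\xi\neq0$ and $\psi_1,\dots,\psi_N$, and integers $1\le n_k\le d$, such that
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item the diagonal entries of $G^p$ and $G^{-p'}$ are at most $C$;
\item $\|G^{1/2}\Pi_nG^{-1/2}\|\le C$ for all $n$;
\item $\sum_k\psi_k\psi_k^*\le1$, and $|\langle G^{1/2}\Pi_{n_k}\xi,\psi_k\rangle|^2\ge cN^{\lambda-1}G[\xi]$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding an identity block to $G$ preserves these properties. So we may assume that $d=2mN$ with $N=\lfloor m^p\rfloor$. For $j\in\Z/d\Z$ put $j_*=\max\{1,\dist(j,d\Z)\}$. Let $G$ be the circulant matrix whose eigenvalue at frequency $j$ is
\[
 s(j)=\mu\min\{(j_*/N)^\lambda,(N/j_*)^{\lambda/p}\},\qquad\mu=m^{\lambda/p}.
\]

The diagonal entries in (a) are the means of $s^p$ and $s^{-p'}$. The first is bounded because $s(j)^p\le(d/j_*)^\lambda$. For the second, $s(j)\ge1$ when $j_*\ge N$. The remaining frequencies contribute at most
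\[
 Cd^{-1}\mu^{-p'}N^{\lambda p'}\le Cm^{(\lambda-1)(p+1)}\le C .
\]

In the Fourier basis, the $(j,l)$ entry of $\Pi_n$ is at most $1/\dist(j-l,d\Z)\le1/|j_*-l_*|$ in modulus. With $x=\max\{j_*/l_*,l_*/j_*\}$, we have $|(s(j)/s(l))^{1/2}-1|\le x^{\lambda/2}(1-1/x)$. Hence the entries of $G^{1/2}\Pi_nG^{-1/2}-\Pi_n$ are bounded by $x^{\lambda/2}/\max\{j_*,l_*\}$. Since $\lambda<1$, Schur's test with the sequence $j_*^{-1/2}$ proves (b).

Let $n_k=(2k-1)m$. Let $\phi_k$ equal $1$ on $(n_k-m,n_k]$, equal $-1$ on $(n_k,n_k+m]$, and vanish elsewhere. The unitary Fourier transform of $\sum_kc_k\phi_k$ is $\hat\phi_1\tilde c$, where $\tilde c$ is $N$-periodic and $\sum|\tilde c|^2=N\sum|c_k|^2$ over each period. A geometric sum gives $|\hat\phi_1(j)|\le Cmd^{-1/2}\min\{j_*/N,N/j_*\}$. Therefore
\[
 G^{-1}\Big[\sum_kc_k\phi_k\Big]
 \le\frac{Cm^2}{d\mu}\sum_j(1+j_*/N)^{\lambda/p-2}|\tilde c(j)|^2
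 \le\frac{Cm}\mu\sum_k|c_k|^2 .
\]
So $\psi_k=c(\mu/m)^{1/2}G^{-1/2}\phi_k$ satisfy the first part of (c). For $\xi=(1,\dots,1)$ we have $\langle\Pi_{n_k}\xi,\phi_k\rangle=m$ and $G[\xi]=ds(0)=2m\mu N^{1-\lambda}$. This gives the second part.
\end{proof}

We conjugate $G$ by independent signs, so that dyadic averages act as the projections $\Pi_n$. This device was used by Mei \cite{Mei} for paraproducts. Let $D(t)$ be the diagonal matrix with entries $\operatorname{sign}\cos(2^{j-1}\pi t)$, $1\le j\le d$. On a dyadic interval of length $2^{-n}$, the first $n$ signs are constant and the others are independent and symmetric. For two adjacent such intervals, the first $n$ signs differ in at most one place.

With $t_k=\frac13+\frac k{3N}$, define
\[
 U(t)=1+\sum_{k=1}^N\dist(2^dt-t_k,\Z)^{-\lambda}\psi_k\psi_k^*,\qquad
 b=U^{1/2p}G^{1/2}D,\qquad w=|b|^{2p}.
\]
Then $\rho_t(A)=\|b(t)Ab(t)^*\|_{S_p}$. Call the dyadic intervals of length $2^{-d}$ \emph{cells}. The coefficients in $U$ are scalar $A_1$ weights with a uniform constant, so $U$ satisfies \eqref{eq:A1} with $K=C$. By Lemma \ref{lem:G}(c), the mean of $U$ on each cell is at most $C$, and $U\le C$ on the set $F_0=\{\dist(2^dt,\Z)\le1/4\}$.

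\begin{lemma}\label{lem:w}
We have $[w]_{A_p(\NN)}\le C$.
\end{lemma}

\begin{proof}
It suffices to find, for each $I$, an invertible $R$ such that
\begin{equation}\label{eq:reduce}
 \rho_I(A)\le C\|RAR^*\|_{S_p},\qquad
 \rho_I^*(A)\le C\|(R^*)^{-1}AR^{-1}\|_{S_{p'}},\qquad A\ge0 .
\end{equation}
Indeed, these bounds extend to all $A$ with a factor $4$, and the norms on the right are dual to each other. We use Epstein's theorem \cite{Ep}: for $A\ge0$ and $p\ge1$, the function $v\mapsto\tr(A^{1/2}v^{1/p}A^{1/2})^p$ is concave on positive matrices. By Jensen's inequality, for any average,
\begin{equation}\label{eq:Ep}
 \big\langle\|v^{1/2p}Av^{1/2p}\|_{S_p}^p\big\rangle\le\|\av v^{1/2p}A\av v^{1/2p}\|_{S_p}^p .
\end{equation}
Also, by Lemma \ref{lem:G}(b), changing the sign of one coordinate of $x$ changes $G[x]$ by a bounded factor.

If $I$ lies in a cell, take $R=\av U_I^{1/2p}G^{1/2}D$. The first bound in \eqref{eq:reduce} is \eqref{eq:Ep}. The second follows from $\av U_I^{1/p}\le CU^{1/p}$ on $I$.

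If $|I|\le2^{-d}/4$ and $I$ meets two cells, then $I\subset F_0$ and at most one sign changes on $I$. Thus $\|b(t)b(t')^{-1}\|\le C$ for $t,t'\in I$, and we may take $R=b(t')$.

Now let $J$ be dyadic of length $2^{-n}$ with $n\le d$. Put $\Pi=\Pi_{\max\{n,0\}}$, let $D_J$ be the value of $D\Pi$ on $J$, and define
\[
 R_J=(D_JGD_J+\Pi^\perp)^{1/2},\qquad\tilde R_J=(D_JG^{-1}D_J+\Pi^\perp)^{1/2}.
\]
Applying \eqref{eq:Ep} to $U$ on each cell gives $\rho_J(A)^p\le C\av{\|G^{1/2}DADG^{1/2}\|_{S_p}^p}_J$. We use $A\le2\Pi A\Pi+2\Pi^\perp A\Pi^\perp$. The second term does not involve the first $n$ signs. For this term we may therefore average over all signs, and apply \eqref{eq:Ep} to $DG^pD$, whose mean is at most $C$ by Lemma \ref{lem:G}(a). Hence
\[
 \rho_J(A)\le C\|G^{1/2}D_JAD_JG^{1/2}\|_{S_p}+C\|\Pi^\perp A\Pi^\perp\|_{S_p}\le C\|R_JAR_J\|_{S_p}.
\]
Since $U\ge1$, the same argument gives $\rho_J^*(A)\le C\|\tilde R_JA\tilde R_J\|_{S_{p'}}$. By Lemma \ref{lem:G}(b), $\|\tilde R_JR_J\|\le C$. So $R_J$ satisfies \eqref{eq:reduce} on $J$.

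Finally, an interval $I$ with $|I|>2^{-d}/4$ is covered by two adjacent dyadic intervals $J,J'$ of equal length between $2^{-d}$ and $4|I|$. The matrices $R_J^2$ and $R_{J'}^2$ are comparable, since $D_J$ and $D_{J'}$ differ in at most one sign. Thus $R_J$ works for $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Suppose first that $p<r$. The sets
\[
 F_k=\{t\in[0,1):\dist(2^dt-t_k,\Z)<1/(6N)\},\qquad1\le k\le N,
\]
are disjoint and have total measure $1/3$. Let $E_n$ average over the dyadic intervals of length $2^{-n}$, and put
\[
 Tf=N^{-1/r}\sum_{k=1}^N\chi_{F_k}E_{n_k}f .
\]
By \eqref{eq:avg} and disjointness, $T$ satisfies \eqref{eq:hyp} with $\Phi(t)=t^{1/r}$.

Take the weight $w$ of Lemma \ref{lem:w} and $f=\chi_{F_0\cap[0,1)}D\xi\xi^*D$. Then $\|f\|_{L_p(\NN,w)}\le CG[\xi]$. The set $F_0$ fills half of each cell, and $E_n(D\xi)=D\Pi_n\xi$. So $E_nf\ge\frac12(D\Pi_n\xi)(D\Pi_n\xi)^*$ on $[0,1)$ for $0\le n\le d$. On $F_k$ we have $U\ge N^\lambda\psi_k\psi_k^*$. As $|\psi_k|\le1$, this gives $U^{1/p}\ge N^{\lambda/p}\psi_k\psi_k^*$. By Lemma \ref{lem:G}(c), for $t\in F_k$,
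\[
 \rho_t(E_{n_k}f(t))\ge\tfrac12U(t)^{1/p}[G^{1/2}\Pi_{n_k}\xi]\ge cN^{\lambda/p+\lambda-1}G[\xi].
\]
It follows that
\[
 \|T\|_{L_p(\NN,w)\to L_p(\NN,w)}\ge cN^{\frac1p-\frac1r-2(1-\lambda)}.
\]
Since $N\ge cd^{p/(p+1)}$ and $\frac p{p+1}(\frac1p-\frac1r)=\gamma$, it remains to take $\lambda$ close to $1$.

If $p>r$, apply this construction to $p'<r'$, and pass to the adjoint operator and the dual weight. By \eqref{eq:avg}, the adjoint satisfies \eqref{eq:hyp} with $\Phi(t)=t^{1/r}$. Finally, $\gamma(p,r)=\gamma(p',r')$.
\end{proof}

\section{Open problems}\label{sec:open}

Two finer quantitative questions are not settled here.
\begin{enumerate}
\item Estimate \eqref{eq:main1} has the exact power of $d$ but an unspecified power of $t$, while \eqref{eq:main2} loses the factor $(dt)^\eps$. Does the bound $Cd^\gamma\Phi(Ct^\beta)$ hold?
\item Halving $\eps$ in the proof of Theorem \ref{thm:maj}(i) keeps part of the gain in \eqref{eq:gain}. So, for $p\ne r$ and weights of bounded characteristic, the growth exponent is strictly smaller than $\gamma$. In particular, Theorem \ref{thm:sharp} fails with $\eps=0$. What is the exact exponent as a function of the characteristic?
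\end{enumerate}

\end{document}
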